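\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}[1]{{#1}^\circ}
\newcommand{\orbit}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Nonlinear Perron-Frobenius theory on Banach lattices]{Periodic limits in nonlinear Perron-Frobenius theory on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an order-preserving subhomogeneous map on the positive cone of a Banach lattice. We prove that if $f$ is quasi-compact, in a sense that extends the usual one for linear operators, then every orbit with compact closure converges to a periodic orbit. The cone may have empty interior, and we assume no fixed point, irreducibility, or strict monotonicity. The theorem covers compact $C^1$ maps and Lipschitz maps into compactly embedded spaces. It fails for maps that are only compact and Lipschitz. We also prove the corresponding theorem for nonexpansive maps on $C(K)$ and $L^1$. Applications include the convergence of type K maps and of semiflows, and a sharp bound on the asymptotic period of value iteration for stochastic games with compact state spaces.
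\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real Banach lattice, such as $\R^n$, $C(K)$, or $L^p(\mu)$. Write $C$ for its positive cone, and let $D$ be either $C$ or its interior $\inter{C}$. A map $f:D\to D$ is called \emph{order-preserving} when $x\le y$ implies $f(x)\le f(y)$. It is \emph{subhomogeneous} when $f(tx)\le tf(x)$ for $t\ge1$, and \emph{homogeneous} when this is always an equality. The orbit of $x$ \emph{converges to a periodic orbit} if there is a $q\ge1$ for which $\lim_{k\to\infty}f^{qk}(x)$ exists in $D$.

By the Perron-Frobenius theorem, the bounded orbits of a nonnegative matrix in $\R^n_{\ge0}$ converge to periodic orbits. This fact has been generalized in two directions. For linear maps, finite dimension can be replaced by quasi-compactness, as Yosida and Kakutani \cite{YoKa41} showed for Markov operators (see also \cite[Chapter V]{Schaefer}). In finite dimensions, linearity can be dropped. Akcoglu and Krengel \cite{AkKr87} did this for $1$-norm nonexpansive maps, and Weller \cite{Weller87}, Nussbaum \cite{Nussbaum90}, and Sine \cite{Sine90} for the sup-norm. Akian, Gaubert, Lemmens, and Nussbaum \cite{AGLN06} then proved that every bounded orbit of a continuous order-preserving subhomogeneous map on a polyhedral cone converges to a periodic orbit. The book \cite{LemmensNussbaum} gives an account of this theory.

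Less is known when the map is nonlinear and the cone is infinite dimensional. The convergence theorems for subhomogeneous maps that we know of in that setting use a hypothesis that excludes nontrivial periods. Examples are strong monotonicity \cite{Takac90} or a componentwise form of it \cite{WaZh03}, a strict form of subhomogeneity \cite{KrNu93}, and a spectral condition at a fixed point \cite{AkGaNu16}. Lins \cite{Lins22}, extending work of Jiang \cite{Jiang96}, calls $f$ \emph{type K} if each pair $x\le y$ satisfies $f(y)-f(x)\ge\epsilon(y-x)$ for some $\epsilon>0$. He proved that relatively compact orbits of a type K subhomogeneous map on the interior of a closed cone converge, provided that there is an interior fixed point.

In section 3 we define quasi-compactness for nonlinear maps and bring the two directions together. Theorem \ref{thm:main} says that, on any Banach lattice, every relatively compact orbit of a quasi-compact order-preserving subhomogeneous map converges to a periodic orbit. The orbit may approach the boundary of the cone, and the cone need not have an interior. For quasi-compact maps on lattice cones this removes the interior fixed point from the theorem of Lins (Corollary \ref{cor:typeK}), and it gives convergence to equilibrium for semiflows without strong monotonicity (Corollary \ref{cor:flow}). Example \ref{ex:holder} shows that compactness cannot take the place of quasi-compactness. In section 4 we extend the periodicity theorems for the sup-norm and the $1$-norm to quasi-compact maps on $C(K)$ and $L^1(\mu)$. Section 5 treats integral equations, delay equations, and stochastic games.

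\section{Preliminaries}

We use \cite{Schaefer} for Banach lattices. Write $z^+=z\vee0$ and $[a,b]=\{z:a\le z\le b\}$, and let $C^*$ be the cone of positive functionals. For $a\in C$, the closed ideal generated by $a$ is
$$I(a):=\overline{\textstyle\bigcup_{t>0}[-ta,ta]}.$$
It plays the role of the support of $a$. As $t\to\infty$, $\|(w-ta)^+\|$ decreases to $0$, uniformly for $w$ in a compact subset of $I(a)$.

If $K$ is a closed ideal, then $E/K$ is a Banach lattice and the quotient map $\pi$ is a lattice homomorphism. If $J\supseteq K$ is another closed ideal, then $\pi J$ is a closed ideal and $\dist(\pi z,\pi J)=\dist(z,J)$. The distance to a closed ideal is an increasing function on the positive cone. Replacing $b$ by $b^+\wedge w$ shows that
\begin{equation}\label{distance}
\dist(w,J)=\inf\{\|w-b\|:b\in J\cap[0,w]\}\quad\text{for }w\in C.
\end{equation}
The Hahn-Banach theorem, applied to the sublinear function $z\mapsto\|z^+\|$, gives
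\begin{equation}\label{functionals}
\|z^+\|=\max\{\phi(z):\phi\in C^*,\ \|\phi\|\le1\}.
\end{equation}

If $f$ is order-preserving and subhomogeneous, then
\begin{equation}\label{compare}
a\le\beta b\text{ and }\beta\ge1\quad\Longrightarrow\quad f(a)\le\beta f(b).
\end{equation}
Each $b\in I(a)\cap C$ is the limit of $b\wedge ta$ as $t\to\infty$. So if $f$ is also continuous,
\begin{equation}\label{ideals}
f(I(a)\cap D)\subseteq I(f(a)).
\end{equation}

The \emph{part} of $u\in C$ is $\bigcup_{t\ge1}[t^{-1}u,tu]$. For $a,b$ in the same part, put
$$\rho(a,b):=\min\{s\ge0:a\le e^sb\}.$$
This function satisfies the triangle inequality, and \emph{Thompson's metric} is $d_T(a,b)=\max\{\rho(a,b),\rho(b,a)\}$. Each part is connected in this metric. By \eqref{compare}, $f$ does not increase $\rho$ or $d_T$. Since the norm is a lattice norm,
\begin{equation}\label{normThompson}
\|a-b\|\le(e^{d_T(a,b)}-1)\|a\|.
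\end{equation}

For a bounded subset $B$ of a Banach space, the \emph{Kuratowski measure} $\alpha(B)$ is the infimum of the $\epsilon$ such that $B$ is a finite union of sets of diameter at most $\epsilon$. It vanishes exactly on relatively compact sets and is subadditive under sums of sets. Also $\alpha(B_1\cup B_2)=\max\{\alpha(B_1),\alpha(B_2)\}$ and $\alpha([0,t]\cdot B)=t\alpha(B)$ \cite[Section 7]{Deimling}. For a bounded linear operator $L$, let $\|L\|_\alpha$ be the least $c$ with $\alpha(LB)\le c\,\alpha(B)$ for all bounded $B$. This is a submultiplicative seminorm dominated by the operator norm, and $\|L^k\|_\alpha^{1/k}$ tends to the essential spectral radius of $L$ \cite{Nussbaum70}.

Let $\orbit(x,f)=\{f^k(x):k\ge0\}$, and let $\omega(x,f)$ be the set of subsequential limits of $f^k(x)$. Suppose that $f$ is continuous and that $\orbit(x,f)$ has compact closure in the domain of $f$. Then $\omega(x,f)$ is compact, $f$ maps it onto itself, and
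\begin{equation}\label{omega}
\omega(x,f)=\bigcup_{0\le j<r}f^j\big(\omega(a,f^r)\big)\quad\text{for all }a\in\orbit(x,f),\ r\ge1.
\end{equation}
If $\omega(x,f)$ is finite, then the orbit of $x$ converges to a periodic orbit.

A nonexpansive map of a compact metric space onto itself is an isometry \cite{FrHu36}. The closure of its iterates is therefore a compact commutative group, and arbitrarily high iterates are uniformly close to the identity. On the omega limit set of a relatively compact orbit of a nonexpansive map, this group acts transitively \cite{DaSl73}.

\section{Quasi-compact order-preserving maps}

\begin{definition}
Let $D$ be a subset of a Banach space $X$ and let $f:D\to D$ be locally Lipschitz. The \emph{secant set} of $f$ on $U\subseteq D$ is
$$S(f,U):=\left\{\frac{f(a)-f(b)}{\|a-b\|}:a,b\in U,\ a\ne b\right\}.$$
Let $\alpha(f,x)$ be the infimum of $\alpha(S(f,U))$ over small neighborhoods $U$ of $x$ in $D$. We call $f$ \emph{quasi-compact} if for every compact $W\subseteq D$ with $f(W)\subseteq W$,
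$$\limsup_{k\to\infty}\ \sup_{x\in W}\alpha(f^k,x)^{1/k}<1.$$
\end{definition}

Iterates of a quasi-compact map are again quasi-compact.

\begin{theorem}\label{thm:main}
Let $C$ be the positive cone of a Banach lattice, and let $D=C$ or $D=\inter{C}$. Let $f:D\to D$ be order-preserving, subhomogeneous, and quasi-compact. If $\orbit(x,f)$ has compact closure in $D$, then the orbit of $x$ converges to a periodic orbit.
\end{theorem}

The proof for $\R^n_{\ge0}$ in \cite{AGLN06} uses three facts. There are finitely many supports, every point near $w$ dominates $(1-\epsilon)w$, and finitely many functionals determine the order. All three fail in infinite dimensions. We show that each has a substitute along the dynamics. These are Theorem \ref{thm:supports}, Lemma \ref{lem:below}, and the last three steps of the proof of Theorem \ref{thm:main}.

Before turning to the proof, we list some classes of quasi-compact maps.

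\begin{lemma}\label{lem:classes}
A locally Lipschitz map $f:D\to D$ is quasi-compact in each of the following cases. Here $h$ denotes a locally Lipschitz map from $D$ into a Banach space $Y$, and $K:Y\to X$ a compact linear operator.
\begin{enumerate}[(a)]
\item Some iterate of $f$ has the form $K\circ h$. This is automatic if $\dim X<\infty$.
\item $f=L+K\circ h$, where $L$ is a bounded linear operator with essential spectral radius less than one.
\item $f$ is the restriction of a $C^1$ map, and $\|f'(x)\|_\alpha<1$ for all $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), all later iterates have the same form, so $\alpha(f^k,x)=0$ for large $k$. In case (b), $f^k=L^k+\sum_{j<k}L^{k-1-j}K\circ h\circ f^j$, so $\alpha(f^k,x)\le2\|L^k\|_\alpha$. In case (c), secants of $f^k$ near $x$ are close to the image of the unit ball under $(f^k)'(x)$. Hence $\alpha(f^k,x)\le2\max_{w\in W}\|f'(w)\|_\alpha^k$ for $x\in W$.
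\end{proof}

Condition (a) is a local form of the smoothing property used in the theory of exponential attractors \cite{EMZ00}.

\subsection{Consequences of quasi-compactness}
In this subsection $f:D\to D$ is any quasi-compact map on a subset of a Banach space $X$.

\begin{lemma}\label{lem:uniform}
Let $W\subseteq D$ be compact with $f(W)\subseteq W$. There is a $\theta<1$ with the following property. For all large $k$ there are $\delta_k>0$ and a bounded set $\Sigma_k$ with $\alpha(\Sigma_k)<\theta^k$ such that
$$f^k(a)-f^k(b)\in\epsilon\Sigma_k$$
whenever $a,b\in D$, $\dist(a,W)\le\delta_k$, and $\|a-b\|\le\epsilon\le\delta_k$.
\end{lemma}

\begin{proof}
Take $\theta<1$ larger than the limit superior in the definition. For large $k$, cover $W$ by finitely many balls such that the secant set of $f^k$ on each doubled ball has measure less than $\theta^k$. Let $S$ be the union of these secant sets. Take $\Sigma_k=[0,1]\cdot S$, and let $\delta_k$ be a third of the smallest radius.
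\end{proof}

\begin{lemma}\label{lem:compactorbits}
Let $P\subseteq D$ carry a metric in which it is connected and the maps $f^j:P\to X$, $j\ge0$, are equicontinuous. Suppose that every orbit starting in $P$ has its closure in $D$, and that one of these closures is compact. Then $\bigcup_jf^j(Y)$ is relatively compact in $X$ for every compact subset $Y$ of $P$.
\end{lemma}

\begin{proof}
By equicontinuity, $\chi(a):=\alpha(\orbit(a,f))$ is continuous on $P$, and it suffices to show that $\chi=0$. Since $P$ is connected, we only need the zero set of $\chi$ to be open.

Let $\chi(a)=0$. Apply Lemma \ref{lem:uniform} to $W=\overline{\orbit(a,f)}$, with $k$ so large that $\alpha(\Sigma_k)<1/2$. If $b$ is close to $a$, then $\orbit(b,f)$ stays within $\delta_k$ of $W$ and $\chi(b)<\delta_k$. For $\chi(b)<\epsilon\le\delta_k$, split $\orbit(b,f)$ into finitely many sets of diameter at most $\epsilon$. The map $f^k$ sends each into a translate of $\epsilon\Sigma_k$, and the images cover all but finitely many points of the orbit. So $\chi(b)\le\epsilon/2$. Letting $\epsilon$ decrease to $\chi(b)$ gives $\chi(b)=0$.
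\end{proof}

For $\Omega\subset X$, let $\Delta(\Omega):=\{(a-b)/\|a-b\|:a,b\in\Omega,\ a\ne b\}$.

\begin{lemma}\label{lem:directions}
Let $\Omega\subseteq D$ be compact with $f(\Omega)=\Omega$. Suppose there is a constant $L$ with $\|a-b\|\le L\|f^k(a)-f^k(b)\|$ for all $a,b\in\Omega$ and $k\ge0$. Then $\Delta(\Omega)$ is relatively compact.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:uniform} to $\Omega$. If $0<\|a-b\|\le\delta_k/L$, then taking preimages under $f^k$ in $\Omega$ shows that $(a-b)/\|a-b\|\in L\Sigma_k$. The remaining pairs contribute a relatively compact set. So $\alpha(\Delta(\Omega))\le L\theta^k$ for all large $k$.
\end{proof}

\subsection{Periodicity of supports}

\begin{theorem}\label{thm:supports}
Let $f:C\to C$ be order-preserving, subhomogeneous, and quasi-compact. Let $(w_n)_{n\in\Z}$ be a relatively compact sequence in $C$ with $f(w_n)=w_{n+1}$. Then there is a $p\ge1$ such that $I(w_{np})=I(w_0)$ for all $n\in\Z$.
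\end{theorem}

The idea is to factor out the part of the support that is already periodic. Whatever remains cannot have been decaying exponentially since time $-\infty$. After rescaling, it produces a vector that lies in the supports along a whole arithmetic progression, which enlarges the periodic part. Quasi-compactness allows only finitely many such enlargements. The use of the ergodic theorem to obtain nonuniform contraction is borrowed from Pesin theory.

\begin{proof}
Let $W$ be the closure of the sequence. After replacing $f$ by an iterate, and $(w_n)$ by the corresponding subsequence, we may assume that Lemma \ref{lem:uniform} holds for all $k\ge1$ with $\theta=1/8$. Enlarge $\Sigma_k$ to include the compact set $[0,\delta_k^{-1}]\cdot W$. We then have the following property.
\begin{enumerate}
\item[$(*)$] If $J,J'$ are closed ideals with $f^k(J\cap C)\subseteq J'$ and $\epsilon>\dist(w_m,J)$, then some $\sigma\in\Sigma_k$ satisfies $0\le\epsilon\sigma\le w_{m+k}$ and $w_{m+k}-\epsilon\sigma\in J'$.
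\end{enumerate}
Indeed, if $\epsilon\ge\delta_k$, take $\sigma=w_{m+k}/\epsilon$. Otherwise \eqref{distance} gives $b\in J\cap[0,w_m]$ with $\|w_m-b\|<\epsilon$, and we take $\sigma=(f^k(w_m)-f^k(b))/\epsilon$.

Write $\Sigma_1=Q_1\cup\dots\cup Q_N$, where each $Q_l$ is nonempty and has diameter less than $1/8$. Let $\Lambda\ge2$ bound the norm on $\Sigma_1$, and put $\gamma=\log2/\log(2\Lambda)$. Define
$$J_n=I(w_n),\qquad K_n^p=\bigcap_{j\in\Z}J_{n+jp},\qquad \nu(p)=\frac1p\sum_{n=1}^p\#\{l:\dist(Q_l,K_n^p)=0\}.$$
By \eqref{ideals}, $f(J_n\cap C)\subseteq J_{n+1}$, and hence $f(K^p_n\cap C)\subseteq K^p_{n+1}$. Also $K^p_n\subseteq K_n^q$ when $p$ divides $q$.

We claim that if $w_n\notin K^p_n$ for some $n$, then $\nu(q)\ge\nu(p)+\gamma$ for some multiple $q$ of $p$. Since $\nu\le N$, the claim yields a $p$ with $w_n\in K^p_n$ for all $n$. Then $J_n=K^p_n$ is periodic in $n$, as required.

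To prove the claim, fix $p$, write $K_n=K_n^p$, and let $\pi_n:E\to E/K_n$ be the quotient map. It depends only on $n$ modulo $p$.

\medskip\noindent
Step 1. \emph{Rescaling.} Let $d_n=\|\pi_nw_n\|$. These numbers are bounded and not all zero, and $d_{n+1}\le\Lambda d_n$ by $(*)$. So $d_n>0$ for all sufficiently negative $n$. Put
$$s_n=\sup_{k\ge0}2^{-k}d_{n-k},\qquad v_n=\frac{\pi_nw_n}{s_n},\qquad\lambda_n=\frac{s_n}{s_{n-1}}.$$
The $s_n$ are positive and bounded, and $s_n=\max\{s_{n-1}/2,d_n\}$. Thus $1/2\le\lambda_n\le\Lambda$ and $\|v_n\|\le1$, with $\|v_n\|=1$ whenever $\lambda_n>1/2$.

Apply $(*)$ to $w_{n-k}$ with $J=K_{n-k}$, $J'=K_n$, and $\epsilon=2s_{n-k}\le2^{k+1}s_n$. It shows that $v_n\in[0,2^{k+1}]\cdot\pi_n\Sigma_k$, a set of measure at most $2^{k+1}8^{-k}$. As $k$ is arbitrary, the closure $V_i$ of $\{v_n:n\equiv i\bmod p\}$ is compact in $E/K_i$.

\medskip\noindent
Step 2. \emph{A typical limit in the past.} Let $T$ be the left shift by $p$ places on the compact metrizable space $\prod_{i\in\Z}(V_i\times[1/2,\Lambda])$. We write points of this space as $\xi=(z_i,\ell_i)_{i\in\Z}$. Let $\xi^0=(v_i,\lambda_i)_{i\in\Z}$, and let $\mathcal Y$ be the set of subsequential limits of $T^{-j}\xi^0$ as $j\to\infty$.

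The function $\Psi(\xi)=\sum_{i=1}^p\log\ell_i$ is continuous, and
$$\sum_{j=1}^M\Psi(T^{-j}\xi^0)=\log(s_0/s_{-Mp})$$
is bounded below. A weak* limit of the empirical measures of the points $T^{-j}\xi^0$ is therefore an invariant probability measure on $\mathcal Y$ for which $\Psi$ has nonnegative integral. Let $\mu$ be an ergodic component with $\int\Psi\,d\mu\ge0$.

Put $g_l(i,t)=\dist(\pi_iQ_l,[0,tz_i])$. This is continuous in $z_i$ and nonincreasing in $t$. Call the index $i$ \emph{$t$-good} for $\xi$ if $g_l(i,t)<1/8$ for every $l$ such that $\inf_{t'>0}g_l(i,t')=0$. This is a Borel condition, and each index is $t$-good for all large $t$. Fix $t$ so that the expected proportion of indices in $\{1,\dots,p\}$ that are not $t$-good is less than $\gamma$.

By the ergodic theorem and Poincar\'e recurrence, we can fix $\xi\in\mathcal Y$ such that
\begin{enumerate}[(i)]
\item $\lim_{i\to\infty}\frac1i\sum_{j=1}^i\log\ell_j\ge0$,
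\item the positive indices that are not $t$-good have density less than $\gamma$, and
\item $z_i\to z_0$ along a sequence of multiples of $p$ tending to $+\infty$.
\end{enumerate}
Let $c_i=1/(2\ell_i)$ if $i$ is $t$-good, and $c_i=\Lambda/\ell_i$ otherwise. Put $P_0=1$ and $P_i=c_1\cdots c_i$. Since $\gamma\log(2\Lambda)=\log2$, (i) and (ii) imply that $P_i\to0$.

\medskip\noindent
Step 3. \emph{Contraction towards the supports.} For $n\equiv i\bmod p$, let $e(i,n)=\dist(z_i,\pi_nJ_n)$. Write $e=e(i,n)$ and $e'=e(i+1,n+1)$. We show that
\begin{align}
\ell_{i+1}e'&\le\Lambda e,\label{crude}\\
\ell_{i+1}e'&\le(\tfrac14+te')e\quad\text{if $i+1$ is $t$-good.}\label{fine}
\end{align}
Since $\xi\in\mathcal Y$, there is a sequence of integers $m\equiv i\bmod p$ tending to $-\infty$ along which
\begin{equation}\label{approx}
(v_m,v_{m+1},\lambda_{m+1})\to(z_i,z_{i+1},\ell_{i+1}).
\end{equation}
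Let $\epsilon>e$. Because $K_m=K_n\subseteq J_n$, we eventually have $\dist(w_m,J_n)<\epsilon s_m$. Apply $(*)$ with $J=J_n$ and $J'=J_{n+1}$, divide by $s_m$, and project by $\pi=\pi_{i+1}$. This gives $\sigma_m\in\Sigma_1$ with $0\le\epsilon\,\pi\sigma_m\le\lambda_{m+1}v_{m+1}$ and
\begin{equation}\label{onestep}
\lambda_{m+1}\dist(v_{m+1},\pi J_{n+1})=\epsilon\dist(\pi\sigma_m,\pi J_{n+1}).
\end{equation}
Letting $m\to-\infty$ and then $\epsilon\to e$ proves \eqref{crude}.

For \eqref{fine}, fix $\epsilon$ and pass to a subsequence on which all $\sigma_m$ lie in one set $Q_l$. Then $g_l(i+1,\Lambda/\epsilon)=0$. If $i+1$ is $t$-good, it follows that every point of $\pi Q_l$ is within $1/4$ of $[0,tz_{i+1}]$. Every point of that interval has distance at most $te'$ from $\pi J_{n+1}$. So the right side of \eqref{onestep} is at most $\epsilon(\frac14+te')$, which proves \eqref{fine}.

If $e\le1/(8t\Lambda)$, then $te'\le1/4$ by \eqref{crude}, and so $e'\le c_{i+1}e$ in both cases. Put $\delta=1/(8t\Lambda\sup_iP_i)$ and $G=\{n\in p\Z:e(0,n)\le\delta\}$. By induction,
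\begin{equation}\label{decay}
e(i,n+i)\le P_i\delta\quad\text{for all }n\in G,\ i\ge0.
\end{equation}

\medskip\noindent
Step 4. \emph{Recurrence.} The vector $z_0$ is a limit of vectors $v_m\in\pi_mJ_m$ with $m\to-\infty$ in $p\Z$, so $G$ is unbounded below. Let $R$ be the set of positive multiples $i$ of $p$ with $\|z_i-z_0\|+P_i\delta\le\delta$. It contains a tail of the sequence in (iii), and $G+R\subseteq G$ by \eqref{decay}.

Let $q$ be the greatest common divisor of $R$. It is a multiple of $p$, and every large multiple of $q$ is a sum of elements of $R$. Some residue class $n_0+q\Z$ meets $G$ in a set that is unbounded below. That whole class is therefore contained in $G$. If $n$ is in the class and $i\in R$, then $n-i\in G$, and \eqref{decay} gives
$$e(0,n)\le\|z_0-z_i\|+P_i\delta.$$
Letting $i\to\infty$ as in (iii) shows that $e(0,n)=0$. By \eqref{crude}, $e(i,n+i)=0$ for all $i\ge0$ and $n\in n_0+q\Z$. So any preimage of $z_i$ in $E$ belongs to all of these ideals $J_{n+i}$. That is,
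\begin{equation}\label{newideal}
z_i\in\pi_iK^q_{n_0+i}\quad\text{for all }i\ge0.
\end{equation}

\medskip\noindent
Step 5. \emph{The count increases.} Suppose that $i\ge0$ and $\ell_{i+1}>1/2$. Then $\|z_{i+1}\|=1$. Take $m$ as in \eqref{approx}, and apply $(*)$ with $J=K_m$, $J'=K_{m+1}$, and $\epsilon=2s_m$. We get $\sigma_m\in\Sigma_1$ with
$$\pi_{i+1}\sigma_m=\tfrac12\lambda_{m+1}v_{m+1}\to\tfrac12\ell_{i+1}z_{i+1}.$$
Some $Q_l$ contains infinitely many terms of this sequence $\sigma_m$. By \eqref{newideal}, $\dist(Q_l,K^q_{n_0+i+1})=0$. On the other hand, the limit above has norm greater than $1/4$ and $Q_l$ has diameter less than $1/8$, so $\dist(Q_l,K^p_{n_0+i+1})>0$.

Thus the count at $n=n_0+i+1$ is strictly larger for $q$ than for $p$. By (i), the indices with $\ell_{i+1}>1/2$ have lower density at least $\gamma$. Both counts are periodic in $n$, and the count for $q$ is never smaller than the count for $p$. Hence $\nu(q)\ge\nu(p)+\gamma$.
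\end{proof}

\subsection{Stability from below}
In this subsection $f$ satisfies the hypotheses of Theorem \ref{thm:main}. The next lemma converts a small error in norm into a small multiplicative error.

\begin{lemma}\label{lem:below}
Let $u\in C$, and let $W\subseteq D\cap I(u)$ be compact with $f(W)\subseteq W$. There are an iterate $g$ of $f$ and constants $\delta,A>0$ with the following property. Let $V_0,V_1,\ldots$ be subsets of $W$ with $V_{j+1}\subseteq g(V_j)$, each containing a point that dominates $u$. If $a\in D$, $\beta\ge1$, $0<\epsilon\le\delta$, and $\|(w-\beta a)^+\|\le\epsilon$ for all $w\in V_0$, then
$$\big\|\big(w-\beta(1+A\epsilon)g^j(a)\big)^+\big\|\le2^{-j}\epsilon\quad\text{for all }j\ge0,\ w\in V_j.$$
\end{lemma}

\begin{proof}
In Lemma \ref{lem:uniform} choose $k$ with $\alpha(\Sigma_k)<1/4$. Let $g=f^k$, and let $\Lambda\ge1$ bound the norm on $\Sigma_k$. The set $\Sigma_k\cap I(u)$ is a finite union of subsets of $I(u)$ of diameter less than $1/4$. So there is a $t>0$ such that $\|(\sigma-tu)^+\|\le1/4$ for all $\sigma\in\Sigma_k\cap I(u)$. Put $\delta=\min\{\delta_k,1/(4t\Lambda)\}$ and $A=4t$.

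For $w\in V_0$ let $b=w\wedge\beta a$, so that $\|w-b\|\le\epsilon$. There is a $\sigma\in\Sigma_k$ with
$$g(w)=g(b)+\epsilon\sigma\le\beta g(a)+\epsilon\sigma.$$
Since $0\le\epsilon\sigma\le g(w)$, we have $\sigma\in I(u)$. For one choice of $w$ we have $g(w)\ge u$, and so $u\le\beta g(a)+\epsilon\sigma_0$ for some $\sigma_0\in\Sigma_k$. Combining this with $\sigma\le tu+(\sigma-tu)^+$ gives, for every $w\in V_0$,
$$g(w)\le\beta(1+t\epsilon)g(a)+t\epsilon^2\sigma_0+\epsilon(\sigma-tu)^+.$$
The last two terms each have norm at most $\epsilon/4$. So the hypothesis holds again with $V_1$, $g(a)$, $\beta(1+t\epsilon)$, $\epsilon/2$ in place of $V_0$, $a$, $\beta$, $\epsilon$. The lemma follows by induction, because $\prod_{j\ge0}(1+2^{-j}t\epsilon)\le e^{2t\epsilon}\le1+A\epsilon$.
\end{proof}

\begin{lemma}\label{lem:attractor}
Let $u\in C$, and let $\Omega\subseteq D\cap[u,Mu]$ be compact with $f(\Omega)=\Omega$.
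\begin{enumerate}[(a)]
\item There are $\delta,A>0$ such that $a\le\beta(1+A\epsilon)b$ whenever $a,b\in\Omega$, $\beta\ge1$, and $\epsilon:=\|(a-\beta b)^+\|\le\delta$.
\item The norm and $d_T$ induce the same topology on $\Omega$. The closure of the iterates of $f|_\Omega$ is a compact commutative group that preserves $\rho$.
\item $\Delta(\Omega)$ is relatively compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:below}, with $W=\Omega$ and $V_j=\{g^j(a)\}$, gives
\begin{equation}\label{pair}
\big\|\big(g^j(a)-\beta(1+A\epsilon)g^j(b)\big)^+\big\|\le2^{-j}\epsilon
\end{equation}
for $a,b,\beta,\epsilon$ as in (a). (The case $\epsilon=0$ is \eqref{compare}.) Taking $\beta=1$ and also exchanging $a$ and $b$, we get
$$\|g^j(a)-g^j(b)\|\le2(1+AM\|u\|)\|a-b\|\quad\text{when }\|a-b\|\le\delta.$$
Since $\Omega$ is bounded, the maps $g^j$ have a common Lipschitz constant $L$ on $\Omega$. So $g$ is a nonexpansive surjection of $\Omega$ for the equivalent metric $\sup_j\|g^j(a)-g^j(b)\|$. It is therefore an isometry of that metric, and $g^j$ tends to the identity along some sequence $j\to\infty$. Passing to the limit in \eqref{pair} proves (a). The isometry property gives $\|a-b\|\le L\|g^j(a)-g^j(b)\|$, so (c) is Lemma \ref{lem:directions} applied to $g$.

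By (a) and \eqref{normThompson}, the two topologies agree. Thus $f$ is a nonexpansive surjection of the compact space $(\Omega,d_T)$, and its iterates generate a compact commutative group. The sequence $\rho(f^j(a),f^j(b))$ is nonincreasing and returns arbitrarily close to $\rho(a,b)$, so it is constant. This proves (b).
\end{proof}

\subsection{Convergence to periodic orbits}
We need one combinatorial lemma. It adapts the method of extreme pairs and antichains that Lemmens and Scheutzow \cite{LeSc05} used in $\R^n$.

\begin{lemma}\label{lem:sperner}
Let $\omega$ be a compact metric space. Let $\rho:\omega\times\omega\to[0,\infty)$ be continuous, satisfy the triangle inequality, vanish exactly on the diagonal, and be invariant under a commutative group $\Gamma$ acting transitively on $\omega$. Let $\mathcal L$ be a family of functions $\ell:\omega\to\R$ with $\ell(a)-\ell(b)\le\rho(a,b)$ for all $a,b$. Call $\ell$ \emph{tight} on $(a,b)$ if $a\ne b$ and equality holds.

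Suppose that every ordered pair of distinct points has a tight function. Suppose also that $\mathcal L$ splits into $N$ classes so that
\begin{equation}\label{additive}
\rho(a,c)=\rho(a,b)+\rho(b,c)
\end{equation}
whenever $(a,b)$ and $(b,c)$ have tight functions in the same class. Then $\omega$ has at most $\binom{N}{\lfloor N/2\rfloor}$ points.
\end{lemma}

\begin{proof}
For $b\in\omega$, let $F(b)$ be the set of classes containing no function that is tight on a pair of the form $(b,c)$. By Sperner's theorem it suffices to show that $F(b)\not\subseteq F(a)$ when $a\ne b$.

The points $a'$ with $\rho(a',b)=\rho(a',a)+\rho(a,b)$ form a compact set $H$ containing $a$. Choose $a'\in H$ with $\rho(a',b)$ maximal, and let $\ell$ be tight on $(a',b)$. Then $\ell$ is tight on $(a,b)$, so its class is not in $F(a)$.

Suppose that its class is not in $F(b)$ either. Then $\rho(a',c)=\rho(a',b)+\rho(b,c)$ for some $c\ne b$. Choose $\gamma\in\Gamma$ with $\gamma c=b$, and let $a''=\gamma a'$. Since $\Gamma$ is commutative and transitive, $\rho(\gamma y,y)$ does not depend on $y$. So $\rho(a'',a')=\rho(b,c)$, and
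$$\rho(a'',b)=\rho(a',c)=\rho(a'',a')+\rho(a',a)+\rho(a,b)\ge\rho(a'',a)+\rho(a,b).$$
Thus $a''\in H$ and $\rho(a'',b)>\rho(a',b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $\omega(x,f)$ is finite. By \eqref{omega} we are free to replace $x$ by a point of its orbit and $f$ by an iterate.

\medskip\noindent
Step 1. \emph{Reduction to one part.} Let $u\in\omega(x,f)$, and choose a two-sided orbit $(w_n)$ in $\omega(x,f)$ with $w_0=u$. There is a $p$ with $I(w_{np})=I(u)$ for all $n$. For $D=C$ this is Theorem \ref{thm:supports}, and for $D=\inter{C}$ all these ideals equal $E$.

Apply Lemma \ref{lem:below} to $f^p$, with $W$ and all the $V_j$ equal to the closure of $\{w_{np}:n\in\Z\}$. Choose $\beta\ge1$ so that $\|(w-\beta u)^+\|\le\delta/2$ on $W$. Then choose $a\in\orbit(x,f)$ with $\beta\|a-u\|\le\delta/2$. We obtain an iterate $g$ of $f$ and an $\eta>0$ such that
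\begin{equation}\label{lower}
y\ge\eta u\quad\text{for all }y\in\omega(a,g).
\end{equation}
By \eqref{omega}, every point of $\omega(x,f)$ has an iterate in $\omega(a,g)$. Since $u$ was arbitrary, we have shown that for any $y,y'\in\omega(x,f)$ there is a $j\ge0$ with $y\in I(f^j(y'))$.

Now keep $u,p,a,g$ fixed, and let $y\in\omega':=\omega(a,g)$. Then $I(u)\subseteq I(y)\subseteq I(f^j(u))$ for some $j$. Repeated use of \eqref{ideals} gives
$$I(f^j(u))\subseteq I(f^{2j}(u))\subseteq\dots\subseteq I(f^{pj}(u))=I(u).$$
So $\omega'\subseteq I(u)$. We can therefore apply Lemma \ref{lem:below} again, this time to $g$, with $W=V_j=\omega'$ and with $\eta u$ in place of $u$. By \eqref{lower}, a single $\beta$ works for every starting point in $\omega'$. Since every iterate of $g$ maps $\omega'$ onto itself, there is an $M'$ such that $\|(w-M'y)^+\|\le2^{-j}\delta$ for all $w,y\in\omega'$ and all $j$. Thus $w\le M'y$ for all $w,y\in\omega'$.

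After replacing $(x,f)$ by $(a,g)$ and choosing a new $u$, we may assume that
$$\omega:=\omega(x,f)\subseteq[u,Mu]$$
for some $u\in D$ and $M\ge1$. We may also assume that $u\ne0$. Let $\Gamma$ be the group given by Lemma \ref{lem:attractor}(b) for $\omega$. It preserves $\rho$, and hence the order.

\medskip\noindent
Step 2. \emph{$\Gamma$ is transitive.} If $\gamma\in\Gamma$ and $\gamma y\le y$, then $\gamma^ny\le\gamma y$ for all $n\ge1$. Since $y$ is a limit of such points, $\gamma y=y$. So no two distinct points of a $\Gamma$-orbit are ordered.

Let $w,y\in\omega$. For small $\epsilon>0$ choose $a\in\orbit(x,f)$ with $\|w-a\|\le\epsilon$. Apply Lemma \ref{lem:below} with $W=\omega$ and $V_j=\{g^j(w)\}$. It shows that each $y'\in\omega(a,g)$ satisfies $\gamma w\le(1+A\epsilon)y'$ for some $\gamma\in\Gamma$. By \eqref{omega} and \eqref{compare}, the same is true of $y$. Letting $\epsilon\to0$ and using the compactness of $\Gamma$, we find $\gamma\in\Gamma$ with $\gamma w\le y$. Likewise $\gamma'y\le w$ for some $\gamma'\in\Gamma$. Then $\gamma\gamma'y\le\gamma w\le y$, which forces $y=\gamma w$. So $\Gamma$ is transitive, and $\rho(a,b)>0$ for distinct $a,b\in\omega$.

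\medskip\noindent
Step 3. \emph{Tight functionals.} Let $\delta,A$ be the constants of Lemma \ref{lem:attractor}(a) for $\omega$. Put $\kappa=1/(AM^2)$ and
$$\Phi=\{\phi\in C^*:\|\phi\|\le1,\ \phi(u)\ge\kappa\}.$$
We will apply Lemma \ref{lem:sperner} to the functions $\log\phi$, $\phi\in\Phi$.

Let $a,b\in\omega$ be distinct and let $\beta=e^{\rho(a,b)}\in(1,M]$. For small $s>0$ we have $\beta-s\ge1$ and $\epsilon:=\|(a-(\beta-s)b)^+\|\le s\|b\|\le\delta$. By Lemma \ref{lem:attractor}(a) and the minimality of $\beta$, we have $(\beta-s)(1+A\epsilon)\ge\beta$. Hence $\epsilon\ge s/(AM)$. By \eqref{functionals} there is a $\phi_s\in C^*$ with $\|\phi_s\|\le1$ and
$$s\phi_s(b)-\phi_s(\beta b-a)\ge\frac{s}{AM}.$$
Therefore $\phi_s(b)\ge1/(AM)$ and $0\le\phi_s(\beta b-a)\le s\|b\|$. A weak* cluster point $\phi$ as $s\to0$ belongs to $\Phi$ and satisfies $\phi(a)=\beta\phi(b)$. So $\log\phi$ is tight on $(a,b)$.

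\medskip\noindent
Step 4. \emph{Finitely many classes.} Let $P$ be the part of $u$, with Thompson's metric. Since $\omega\subseteq P$ is invariant, each orbit starting in $P$ stays in an interval $[t^{-1}u,tu]$. By \eqref{normThompson}, the hypotheses of Lemma \ref{lem:compactorbits} hold. The set
$$Y=\{b\vee\lambda a:a,b\in\omega,\ 0\le\lambda\le1\}$$
is compact in $P$, because $\omega$ is. Hence the closure $Z$ of $\bigcup_jf^j(Y)$ is compact. Since $b\le b\vee\lambda a\le Mb$, \eqref{compare} gives $Z\subseteq[u,M^2u]$.

Let $\Omega=\bigcap_jf^j(Z)$. Then $f(\Omega)=\Omega$, and $\Omega$ contains $\omega$ and all omega limit points of points of $Y$. By Lemma \ref{lem:attractor}(c), $\Delta(\Omega)$ is relatively compact. So the bounded set $\Phi$ splits into finitely many classes such that any $\phi,\psi$ in the same class satisfy
\begin{equation}\label{classes}
|\phi(z)-\psi(z)|<\frac{\kappa}{M\|u\|}\quad\text{for all }z\in\Delta(\Omega).
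\end{equation}

\medskip\noindent
Step 5. \emph{Additivity.} Let $\phi,\psi$ be in the same class, with $\log\phi$ tight on $(a,b)$ and $\log\psi$ tight on $(b,c)$. Put $\beta=e^{\rho(a,b)}$ and $\beta'=e^{\rho(b,c)}$. If \eqref{additive} fails, there is a $\tau\in(1,\beta]$ with $\tau a\le\beta\beta'c$. The point $m=b\vee(\tau/\beta)a\in Y$ then satisfies
$$b\le m\le\tau b,\qquad a\le(\beta/\tau)m,\qquad m\le\beta'c.$$
All the coefficients are at least one, so these inequalities persist when $f$ is applied to all four points. Apply iterates of $f$ that tend to the identity on $\omega$, and pass to a subsequence. We obtain a point $m'\in\Omega$ that satisfies the same inequalities as $m$.

Let $h=m'-b$. Then $0\le h\le(\tau-1)b$, so $\|h\|\le(\tau-1)M\|u\|$. Moreover,
$$\phi(h)\ge\frac\tau\beta\phi(a)-\phi(b)=(\tau-1)\phi(b)\ge(\tau-1)\kappa,\qquad\psi(h)\le\beta'\psi(c)-\psi(b)=0.$$
So $h\ne0$, and $z=h/\|h\|$ contradicts \eqref{classes}. Thus \eqref{additive} holds, and $\omega$ is finite by Lemma \ref{lem:sperner}.
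\end{proof}

\begin{remark}
Unlike the finite dimensional theorem of \cite{AGLN06}, Theorem \ref{thm:main} needs $f$ to be locally Lipschitz and gives no a priori bound on the period. On $\inter{C}$ the Lipschitz condition is automatic, and so is the compactness of orbits when $f$ has a fixed point in $\inter{C}$. The latter follows from Lemma \ref{lem:compactorbits} with $P=\inter{C}$. In particular, if $f$ is homogeneous, $f(u)=ru$ for some $u\in\inter{C}$, and $r^{-1}f$ is quasi-compact, then $f^k(x)/\|f^k(x)\|$ is asymptotically periodic for every $x\in\inter{C}$.
\end{remark}

\begin{corollary}
Let $f:C\to C$ be order-preserving and subhomogeneous. Suppose that $f$ is the restriction of a $C^1$ map and sends bounded sets to relatively compact sets. Then every bounded orbit of $f$ converges to a periodic orbit.
\end{corollary}

\begin{proof}
On the positive part of the unit ball, $f'(x)$ is the uniform limit of the compact maps $h\mapsto(f(x+th)-f(x))/t$ as $t\to0^+$. Since $z=z^+-(-z)^+$, the operator $f'(x)$ is compact. Apply Lemma \ref{lem:classes}(c) and Theorem \ref{thm:main}.
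\end{proof}

\begin{corollary}\label{cor:typeK}
If the map in Theorem \ref{thm:main} is type K, then $f^k(x)$ converges to a fixed point.
\end{corollary}

\begin{proof}
Let $(y_j)$ be a periodic orbit. Its points lie in one part. This is clear if $D=\inter{C}$, and otherwise follows from $y_{j+1}\ge f(y_j)-f(0)\ge\epsilon y_j$. Let $\beta\ge1$ be minimal such that $h_j:=\beta y_{j+1}-y_j\ge0$ for all $j$. For some $\epsilon>0$,
$$h_{j+1}\ge f(\beta y_{j+1})-f(y_j)\ge\epsilon h_j.$$
So each $h_j$ dominates a positive multiple of $\sum_ih_i=(\beta-1)\sum_iy_i$, where the sums run over one period. This contradicts the minimality of $\beta$ unless $\beta=1$. In that case the orbit is increasing, and hence constant.
\end{proof}

\begin{corollary}\label{cor:flow}
Let $(f_t)_{t\ge0}$ be a continuous semiflow of order-preserving subhomogeneous maps on $C$, with $f_t$ quasi-compact for all large $t$. Then every relatively compact trajectory converges to an equilibrium.
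\end{corollary}

\begin{proof}
For large $t$, Theorem \ref{thm:main} shows that the limit set of the trajectory is a closed orbit that has a positive integer multiple of $t$ as a period. Apply this to two incommensurable values of $t$. The periods of the orbit then form a closed dense subgroup of $\R$, so the orbit is a single point.
\end{proof}

The next two examples show the limits of Theorem \ref{thm:main}.

\begin{example}\label{ex:holder}
Let $d$ be the usual metric on $\mathbb T=\R/\Z$ and let $\tau$ be irrational. On the positive cone of $C(\mathbb T)$ define
$$f(x)(s)=\max_{t\in\mathbb T}x(t)e^{-d(s-\tau,t)}.$$
This map is order-preserving, homogeneous, convex, and $1$-Lipschitz, and it fixes the constants. It is compact, because $f(x)$ has Lipschitz constant at most $\|x\|$. Yet if $x(s)=e^{-d(s,0)}$, then $f^k(x)(s)=e^{-d(s,k\tau)}$, so $\omega(x,f)$ is a circle.

By interpolation, $\|f(x)-f(y)\|_{C^{0,\epsilon}}\le c\|x-y\|^{1-\epsilon}$ on bounded sets for every $0<\epsilon<1$, and $C^{0,\epsilon}(\mathbb T)$ embeds compactly in $C(\mathbb T)$. So Theorem \ref{thm:main} fails if the Lipschitz condition on $h$ in Lemma \ref{lem:classes}(a) is weakened to a H\"older condition with any exponent less than one.
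\end{example}

\begin{example}
An irrational rotation of a circular cone in $\R^3$ about its axis shows that the theorem does not extend to arbitrary closed cones. Subhomogeneity cannot be dropped either. Let $H(t)=(4t(1-t))^+$ and $\sigma(x)=4(x_1+x_2-1)$. The map
$$f(x)=\big((H(x_1)+\sigma(x))^+,\ (1-H(x_1)+\sigma(x))^+\big)$$
is Lipschitz and order-preserving on $\R^2_{\ge0}$, and it acts on the segment $x_1+x_2=1$ as the chaotic logistic map.
\end{example}

\section{Nonexpansive maps on \texorpdfstring{$C(K)$ and $L^1$}{C(K) and L1}}

The last two steps of the proof above also work without an order. The point $b\vee\lambda a$ is replaced by a metric median.

\begin{theorem}\label{thm:nonexpansive}
Let $X=C(K)$ for a compact Hausdorff space $K$, or let $X=L^1(\mu)$, with real scalars. Let $f:X\to X$ be nonexpansive and quasi-compact, and suppose that one orbit is relatively compact. Then every orbit converges to a periodic orbit. If $S(f^k,X)$ is relatively compact for some $k$, then there is a single $q$ such that $f^{qj}(x)$ converges for every $x\in X$.
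\end{theorem}

\begin{proof}
For $a,b,c\in X$ let $r_b=\frac12(\|a-b\|+\|b-c\|-\|a-c\|)$, and define $r_a$ and $r_c$ symmetrically. There is a point $m=m(a,b,c)$, depending continuously on $a,b,c$, with
\begin{equation}\label{median}
\|m-a\|\le r_a,\qquad\|m-b\|\le r_b,\qquad\|m-c\|\le r_c.
\end{equation}
In $C(K)$ take $m=\max\{a-r_a,b-r_b,c-r_c\}$. In $L^1(\mu)$ take the pointwise median.

By Lemma \ref{lem:compactorbits} with $P=X$, every compact set has a relatively compact forward orbit. Fix $x$ and let $\omega=\omega(x,f)$. Let $Z$ be the closure of the forward orbit of $\{m(a,b,c):a,b,c\in\omega\}$, and let $\Omega=\bigcap_jf^j(Z)$. Then $\omega\subseteq\Omega$, and $f$ is an isometry of $\Omega$ onto itself. By Lemma \ref{lem:directions}, $\Delta(\Omega)$ is relatively compact. Split the unit ball of $X^*$ into finitely many classes so that $|\phi-\psi|\le1$ on $\Delta(\Omega)$ within each class.

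We apply Lemma \ref{lem:sperner} to these functionals, with $\rho(a,b)=\|a-b\|$. Let $\phi$ and $\psi$ be in the same class and tight on $(a,b)$ and $(b,c)$ respectively. Apply to $m(a,b,c)$ iterates of $f$ that tend to the identity on $\omega$. In the limit along a subsequence we get a point $m\in\Omega$ that still satisfies \eqref{median}. Since $\phi(a-b)=r_a+r_b$, we have $\phi(m-b)\ge r_b$. Similarly $\psi(b-m)\ge r_b$. Hence
$$2r_b\le(\phi-\psi)(m-b)\le\|m-b\|\le r_b.$$
So $r_b=0$, which is \eqref{additive}, and $\omega$ is finite.

Finally, $\Delta(\Omega)\subseteq S(f^k,X)$ for every $k$. If one of these secant sets is relatively compact, the classes can be chosen independently of $x$, and Lemma \ref{lem:sperner} bounds the periods.
\end{proof}

\section{Applications}

We end with three kinds of examples. None of them needs an irreducibility assumption.

\subsection{Integrodifference and delay equations}
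Let $\mu$ be a finite measure, and consider the map on the positive cone of $L^2(\mu)^n$ given by
$$f(x)_i(s)=c\,x_i(s)+\int k_i(s,t)\,h_i(t,x(t))\,d\mu(t).$$
Here $0\le c<1$, and the kernels $k_i\ge0$ are square integrable. The maps $h(t,\cdot):\R^n_{\ge0}\to\R^n_{\ge0}$ are order-preserving, subhomogeneous, uniformly Lipschitz, zero at the origin, and measurable in $t$. Such maps describe dispersing populations, including two-sex models with the mating function $\min\{x_1,x_2\}$.

Lemma \ref{lem:classes}(b) shows that $f$ is quasi-compact. Bounded orbits are relatively compact because $\alpha(f(B))\le c\,\alpha(B)$. So every bounded orbit converges to a periodic orbit, whatever the zero sets of the kernels. If $c>0$, then $f$ is type K and every bounded orbit converges to a fixed point.

Next consider the delay equation $y'(t)=-cy(t)+F(y_t)$, where $c>0$ and $y_t(s)=y(t+s)$ for $-1\le s\le0$. Let $F$ be a Lipschitz, order-preserving, subhomogeneous map from the positive cone of $C([-1,0],\R^n)$ to $\R^n_{\ge0}$. The solution maps are order-preserving and subhomogeneous. For $t\ge1$ they are Lipschitz into $C^1([-1,0],\R^n)$, which embeds compactly. By Lemma \ref{lem:classes}(a) and Corollary \ref{cor:flow}, every bounded nonnegative solution converges to an equilibrium.

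\subsection{Stochastic games with compact state spaces}
Let the state space $S$ and the action spaces $A$ and $B$ be compact metric spaces. Let $r$ be a continuous payoff on $S\times A\times B$. Suppose that the transition probability $P_{s,a,b}$ depends continuously on $(s,a,b)$ in total variation. The \emph{Shapley operator} on $C(S)$ is
$$T(x)(s)=\operatorname{val}_{A\times B}\Big[r(s,a,b)+\int x\,dP_{s,a,b}\Big],$$
where $\operatorname{val}$ is the value in mixed strategies.

Let $N$ be the least number of classes into which the set $\mathcal P$ of transition probabilities can be split so that no two in the same class are mutually singular. It is finite because $\mathcal P$ is compact in total variation. In this setting Lemma \ref{lem:sperner} applies directly and gives an explicit bound.

\begin{theorem}
Suppose that $T(v)=v+\lambda$ for some $v\in C(S)$ and $\lambda\in\R$. Then for every $x\in C(S)$ there is a $q\le\binom{N}{\lfloor N/2\rfloor}$ such that $T^{qk}(x)-qk\lambda$ converges uniformly as $k\to\infty$.
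\end{theorem}

\begin{proof}
Subtracting $\lambda$ from $r$, we may assume that $\lambda=0$. The map $T$ is order-preserving and nonexpansive. It is compact, since it factors through the compact operator $x\mapsto\int x\,dP_{s,a,b}$ from $C(S)$ to $C(S\times A\times B)$. So the orbit of $x$ is relatively compact, and the iterates of $T$ generate a transitive compact commutative group on $\omega=\omega(x,T)$.

The function $\rho(y,z)=\max(y-z)$ is not increased by $T$, so the group preserves it. As in Step 2 of the proof of Theorem \ref{thm:main}, distinct points of $\omega$ are not ordered, so $\rho$ is positive off the diagonal. For $y,z\in\omega$,
$$\rho(y,z)=\rho(T(y),T(z))\le\max_{P\in\mathcal P}\int(y-z)\,dP\le\rho(y,z).$$
So every pair of distinct points has a tight measure in $\mathcal P$. Such a measure is concentrated on the set where $y-z$ is maximal. If measures that are tight on $(y,z)$ and $(z,w)$ are not mutually singular, then $y-z$ and $z-w$ have a common maximum point, which gives \eqref{additive}. Lemma \ref{lem:sperner} completes the proof.
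\end{proof}

If $S$ has $n$ points, then $N\le n$, because the transition probabilities can be classified by a chosen atom. In that case we recover the bound $\binom{n}{\lfloor n/2\rfloor}$ of Lemmens and Scheutzow \cite{LeSc05}, which is known to be optimal.

\end{document}
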